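\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathsf N}
\newcommand{\Law}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\tsg}{\tilde\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{Wellposedness of Mean Field Games with Common Noise\\ beyond Weak Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahuja proved that a linear Mean Field Game with common noise has a unique solution when the gradient of the cost is Lipschitz and monotone in $L^2$. We show that the $L^2$ norm can be replaced by any equivalent law-invariant norm, that continuity and linear growth suffice, and that a loss of monotonicity is allowed up to an optimal threshold. For Lipschitz costs this covers monotonicity in $L^p$ for any $1\le p\le\infty$. For differentiable ones, the condition amounts to a bound on the growth rate of the linearized gradient flow. We also examine the extension to drifts $\alpha+BX+C\bar m$ that Ahuja expected to hold. It always holds for terminal costs. With a running cost, it holds for all noise intensities below a critical horizon, and above that horizon it fails in a game with only individual noise. The critical horizon is infinite exactly when $C=0$ or $\max(B,B+C/2)\le0$.
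\end{abstract}

\noindent\textbf{Key words.} mean field games, common noise, displacement monotonicity, accretive operators, stochastic maximum principle.

\smallskip
\noindent\textbf{AMS subject classifications.} 91A16, 93E20, 60H30, 47H06.

\section{Introduction}

Mean Field Games (MFG), introduced in \cite{LL,HMC}, describe equilibria among a continuum of players who interact through the distribution of their states. A common noise makes this distribution random. Compactness arguments then give weak solutions, which are not required to be adapted to the noise \cite{CDL}. To obtain a unique strong solution on a long time interval, one asks for some structure in the cost.

Ahuja \cite{Ahuja} identified one such structure. He considered scalar dynamics $dX_t=\alpha_tdt+\sigma dW_t+\tsg d\tilde W_t$, a quadratic control cost, and a terminal cost $g(x,m)$ that is convex in $x$ and has a Lipschitz derivative $g_x$. He proved existence and uniqueness for every horizon under the \emph{weak monotonicity} condition
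\begin{equation}\label{WM}
\E\big[\big(g_x(\xi,\Law(\xi))-g_x(\xi',\Law(\xi'))\big)(\xi-\xi')\big]\ge0\qquad\text{for all }\xi,\xi'\in L^2 .
\end{equation}
This condition is now usually called displacement monotonicity. The theory has been extended to running costs \cite{ARY}, to nonseparable Hamiltonians and master equations \cite{GMMZ,MM}, and to coefficients that are less than Lipschitz in the measure \cite{Mey1}. One may also put $-b\,\E|\xi-\xi'|^2$ on the right of \eqref{WM}, with a similar constant $a$ for the running cost. For a quadratic control cost and $a,b\ge0$, the condition of Jackson and M\'esz\'aros \cite{JM} reads $bT+aT^2/2<1$. All these results rest on the inner product of $L^2$. Other known regimes include Lasry--Lions monotonicity, anti-monotonicity \cite{MZ}, submodularity \cite{Dia}, translation invariance \cite{LW}, and the conditions of \cite{GM}.

Our first goal is to show that the inner product is not needed. Theorem \ref{main1} gives existence and uniqueness when the cost gradients are continuous, of linear growth, and accretive for \emph{some} law-invariant norm equivalent to that of $L^2$. The permitted loss of accretivity is optimal for every norm and every noise intensity. As a consequence, in \cite{Ahuja} the factor $\xi-\xi'$ in \eqref{WM} may be replaced by $|\xi-\xi'|^{p-2}(\xi-\xi')$, with analogues for $p=1$ and $p=\infty$. For example, the game with
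\[
g(x,m)=V\Big(x-\int\psi\,dm\Big)
\]
is well posed for every horizon if $V$ is convex, $V'$ is Lipschitz and $\psi$ is $1$-Lipschitz. Such costs violate \eqref{WM} in general.

Our second goal concerns the closing section of \cite{Ahuja}. There the theorem is expected to extend to weakly monotone running costs and to linear drifts containing a term $C\bar m_t$, where $\bar m_t$ is the mean of the population. This is known for $C=0$ \cite{ARY}, under smallness conditions on the mean field dependence of the drift \cite{HT,BHTY}, and in scalar linear-quadratic models \cite{BSYY}. Theorem \ref{main2} shows that the extension is false in general. For a quadratic control cost, it determines the critical horizon for wellposedness at all noise intensities.

Both proofs write the Stochastic Maximum Principle as the sum of a linear and a nonlinear accretive operator, and apply a theorem of Martin \cite{Martin} and Barbu \cite{Barbu}. The key observation for Theorem \ref{main1} is that the resolvent of the linear part is a positive combination of conditional expectations, so it can be estimated in all law-invariant norms at once. Monotone operators in Hilbert space have been applied to these equations before; see \cite{Mey2} for instance. Contraction arguments in $L^p$ norms appear for static Bayesian games in \cite{SX}. The time weight used for Theorem \ref{main2} is related to the discount factor transformations of \cite{CDLM}.

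Section \ref{model} describes the model, and Section \ref{smp} turns it into an operator equation. Section \ref{results} states and proves the theorems, using lemmas that are proved in Section \ref{lemmas}. Section \ref{summary} lists what remains open.

\section{Model}\label{model}

Fix $T>0$, $B,C\in\R$ and $\sigma,\tsg\ge0$. Let $\tilde\Omega$ carry the common Brownian motion $\tilde W$, with filtration $\tilde\F_t$. Let $\Omega'$ be an atomless standard probability space carrying a Brownian motion $W$ and an independent initial state $\xi_0\in L^2$. On $\Omega=\tilde\Omega\times\Omega'$, let $\F_t$ be the augmented filtration generated by $\xi_0,W,\tilde W$. We write $\E_t=\E[\,\cdot\mid\F_t]$, and we write $\Pi$ for integration over $\Omega'$.

The operator $\E_t$ is the product of a conditional expectation on $\tilde\Omega$ and one on $\Omega'$, and it commutes with $\Pi$. If $X$ is $\F_t$-measurable, then $\Law(X\mid\tilde\F_t)$ is the law of $X(\tilde\omega,\cdot)$, and its mean is $\Pi X$.

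Controls are progressively measurable and square integrable. Given an $\tilde\F_t$-adapted flow $m_t$ in $\mathcal P_2(\R)$ with mean $\bar m_t$, a player has state and cost
\begin{gather*}
dX_t=(\alpha_t+BX_t+C\bar m_t)\,dt+\sigma\,dW_t+\tsg\,d\tilde W_t,\qquad X_0=\xi_0,\\
J(\alpha\mid m)=\E\Big[\int_0^T\Big(\frac{\alpha_t^2}2+f(t,X_t,m_t)\Big)dt+g(X_T,m_T)\Big].
\end{gather*}
The main theorem of \cite{Ahuja} concerns $B=C=0$ and $f=0$. A coefficient $A\ne0$ in front of $\alpha_t$ can be removed by rescaling the control and the costs.

\medskip
\noindent\textbf{Problem Definition.} A control $\hat\alpha$ is a \emph{solution} of the MFG if it minimizes $J(\cdot\mid m)$ for a flow $m$ such that $m_t=\Law(X_t\mid\tilde\F_t)$, where $X$ is the state controlled by $\hat\alpha$.

\medskip
Terms of the cost that do not depend on $x$ play no role, so we take $f(t,0,m)=g(0,m)=0$. Throughout the paper we assume the following.
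\begin{itemize}
\item[(H)] The derivatives $f_x$ and $g_x$ exist, are jointly continuous, and are bounded in absolute value by a constant times $1+|x|+W_2(m,\delta_0)$.
\end{itemize}
Some statements use the stronger regularity assumed in \cite{Ahuja}.
\begin{itemize}
\item[(L)] $|g_x(x,m)-g_x(x',m')|\le L\,(|x-x'|+W_2(m,m'))$, and likewise for $f_x$, uniformly in $t$.
\end{itemize}
For $\xi\in L^2(\Omega')$ put $G(\xi)=g_x(\xi,\Law(\xi))$ and $F(t,\xi)=f_x(t,\xi,\Law(\xi))$. By (H) and dominated convergence, these maps are continuous on $L^2(\Omega')$ and have linear growth. We apply them to random variables on $\Omega$ for each fixed $\tilde\omega$.

\section{Stochastic Maximum Principle}\label{smp}

Let $\HH=L^2([0,T]\times\Omega)\times L^2(\Omega)$. For $V=(v,v_*)\in\HH$, define $Y$ and $u$ by
\begin{equation}\label{K}
Y_t=\E_t\Big[e^{B(T-t)}v_*+\int_t^Te^{B(s-t)}v_s\,ds\Big],\qquad \dot u=(B+C\Pi)u+Y,\quad u_0=0,
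\end{equation}
and set $KV=(u,u_T)$. Then $K$ is a bounded linear operator on $\HH$, and $dY_t=-(BY_t+\E_tv_t)dt$ up to a martingale increment. Let $X^\circ$ be the state obtained with $\alpha=0$ and $\bar m_t=\Pi X_t^\circ$. The map
\[
\Phi(u,u_*)=\big((F(t,X_t^\circ+u_t))_{t\le T},\ G(X_T^\circ+u_*)\big)
\]
is continuous on $\HH$.

Let $\mathcal V_T$ be the space of $H^1$ functions on $[0,T]$ that vanish at $0$, with values in $\R$ or $\R^2$ according to context. Write $|\varphi|_*^2=\int_0^T|\varphi|^2dt+|\varphi_T|^2$. For $a,b\in\R$ and real $\varphi\in\mathcal V_T$, put
\[
\Q_{a,b}(\varphi)=\int_0^T\big((\dot\varphi-B\varphi)^2-a\varphi^2\big)dt-b\varphi_T^2 .
\]
The infimum of this form on $\{|\varphi|_*=1\}$ is attained, by the compact embedding of $H^1$ in $C[0,T]$. Hence, if $\Q_{a,b}$ is positive definite, then $\Q_{a,b}\ge\delta|\cdot|_*^2$ for some $\delta>0$.

\begin{lemma}\label{SMP}
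Suppose that $f+\frac a2x^2$ and $g+\frac b2x^2$ are convex in $x$, and that $\Q_{a,b}\ge0$. Then the solutions of the MFG correspond one to one to the solutions $U\in\HH$ of
\begin{equation}\label{eq}
U=-K\Phi(U).
\end{equation}
\end{lemma}

\begin{proof}
Fix $m$ and $\alpha$, and define $Y$ by \eqref{K} with $v_t=f_x(t,X_t,m_t)$ and $v_*=g_x(X_T,m_T)$. Adding $\alpha'$ to the control adds to the state the solution of $\dot\varphi=B\varphi+\alpha'$, $\varphi_0=0$. By (H) and Fubini's theorem, $J(\cdot\mid m)$ has G\^ateaux gradient $\alpha+Y$. The convexity assumptions give
\[
J(\alpha+\alpha'\mid m)\ge J(\alpha\mid m)+\E\int_0^T(\alpha+Y)\alpha'\,dt+\tfrac12\E\,\Q_{a,b}(\varphi).
\]
So $\alpha$ is optimal exactly when $\alpha=-Y$. When $m_t=\Law(X_t\mid\tilde\F_t)$, the process $u=X-X^\circ$ solves $\dot u=(B+C\Pi)u+\alpha$, and $\alpha=-Y$ becomes \eqref{eq} for $U=(u,u_T)$. Conversely, any solution of \eqref{eq} has this form, with $\alpha=-Y$.
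\end{proof}

\section{Existence and Uniqueness of MFG solutions}\label{results}

In a normed space we use the one-sided derivative
\[
[x,y]=\lim_{h\downarrow0}\frac{\|x\|-\|x-hy\|}{h}.
\]
Convexity and homogeneity of the norm give
\begin{equation}\label{bracket}
|[x,y]|\le\|y\|,\qquad [x,y+cx]=[x,y]+c\|x\|,\qquad \|x+hy\|\ge\|x\|+h[x,y]\quad(h>0).
\end{equation}

\begin{definition}
A norm $\N$ on $L^2(\Omega')$ is \emph{admissible} if it is equivalent to $\|\cdot\|_2$ and $\N(v)$ depends only on the law of $v$. The cost $g$ is \emph{$(\N,b)$-accretive} if
\[
[\xi-\xi',\,G(\xi)-G(\xi')]_\N\ge-b\,\N(\xi-\xi')\qquad\text{for all }\xi,\xi'\in L^2(\Omega').
\]
For $f$ we require this at every $t$. Under (L), we define \emph{$(L^p,b)$-accretive} in the same way, using the pairs $\xi,\xi'\in L^2$ with $\xi-\xi'\in L^p$.
\end{definition}

For $1<p<\infty$, being $(L^p,b)$-accretive means that
\[
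\E\big[(G(\xi)-G(\xi'))\,|\xi-\xi'|^{p-2}(\xi-\xi')\big]\ge-b\,\E|\xi-\xi'|^p .
\]
Weak monotonicity is the case $p=2$, $b=0$.

\begin{theorem}\label{main1}
Let $C=0$. Fix any $\sigma,\tsg,\xi_0$, an admissible norm $\N$, and $a,b\in\R$.
\begin{itemize}
\item[(i)] If $\Q_{a,b}$ is positive definite, $f$ is $(\N,a)$-accretive and $g$ is $(\N,b)$-accretive, then the MFG has exactly one solution.
\item[(ii)] If $\Q_{a,b}$ is not positive definite, there are quadratic costs with these accretivity properties for which the MFG has either no solution or infinitely many.
\end{itemize}
\end{theorem}

The form $\Q_{a,b}$ is positive definite for every $T$ if $a,b\le0$. When $B=0$ and $a=0$, it is positive definite exactly when $bT<1$. When $B=0$ and $a>0$, the condition is $T\sqrt a<\pi$ and $b<\sqrt a\cot(T\sqrt a)$. The next two propositions describe the costs that are covered.

\begin{proposition}\label{Lp}
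Assume (L), and let $1\le p\le\infty$ and $\eps>0$. There is an admissible norm $\N$, depending only on $p$ and $L/\eps$, such that every $(L^p,b)$-accretive cost is $(\N,b+\eps)$-accretive. Consequently, under (L), Theorem \ref{main1}(i) holds with $L^p$ in place of $\N$.
\end{proposition}

\begin{proposition}\label{flow}
Assume (L), and suppose that $G$ is G\^ateaux differentiable on $L^2(\Omega')$. Let $\Lambda(g)$ be the infimum of the $\lambda$ for which
\begin{equation}\label{growth}
\sup\ e^{-\lambda(t_1+\dots+t_k)}\big\|e^{-t_kDG(\xi_k)}\cdots e^{-t_1DG(\xi_1)}\big\|_{L^2\to L^2}<\infty,
\end{equation}
where the supremum is over all $k$, $t_i\ge0$ and $\xi_i$. Then $\Lambda(g)$ is the infimum of the $b$ such that $g$ is $(\N,b)$-accretive for some admissible $\N$. In particular, if $f=0$ and $B=C=0$, the MFG has exactly one solution whenever $\Lambda(g)T<1$.
\end{proposition}

Thus $\Lambda(g)$ is the worst growth rate of the gradient flow $\dot\xi=-G(\xi)$, linearized along arbitrary step paths.

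\begin{remark}\label{examples}
Take $f=0$ and $B=C=0$. Write $x=\xi-\xi'$ and $y=G(\xi)-G(\xi')$.

(a) Let $g(x,m)=V(x-\int\psi\,dm)$ as in the introduction. Then $y=c\,(x-d)$, where $0\le c\le\operatorname{Lip}(V')$ and $|d|\le\|x\|_\infty$. Hence $\|x-hy\|_\infty\le\|x\|_\infty$ for small $h$. So $g$ is $(L^\infty,0)$-accretive, and the game is well posed for all $T$. The same argument applies to $\int V(x-\psi(z))\,m(dz)$.

For a concrete case, take $g(x,m)=\frac12(x-\int|z|\,m(dz))_+^2$. On two equally likely events let $\xi=(2,2)$ and $\xi'=(1,0)$. Then $x=(1,2)$ and $y=(-\frac12,0)$, so $\E[xy]=-\frac1{10}\E[x^2]$. The $L^2$ condition $bT<1$ therefore fails for $T\ge10$. This cost also violates Lasry--Lions monotonicity, as $\delta_0$ and $\delta_1$ show. It is neither submodular nor translation invariant.

(b) Admissible norms reach further than all the $L^p$ norms together. Let $g(x,m)=x\operatorname{sd}(m)$, where $\operatorname{sd}$ is the standard deviation. If $\eta$ is a random sign, $\xi=1+\eta/2$ and $\xi'=\eta$, then $x>0$ and $y\le-x/3$. So $(L^p,b)$-accretivity forces $b\ge1/3$, for every $p$. However, for $\N(v)=|\E v|+\kappa\|v-\E v\|_2$ we always have $\N(y)\le\N(x)/\kappa$. Theorem \ref{main1} thus applies for every $T$, to $g$ and to its perturbations by costs with a sufficiently small constant in (L).
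\end{remark}

We now allow $C\ne0$. For $v\in\R^2\setminus\{0\}$ let $\beta(v)=B+\frac C2v_1^2/|v|^2$, and let $\beta(0)=0$. For $\R^2$-valued $v\in\mathcal V_T$ define
\begin{gather*}
Q_T(v)=\int_0^T\big(|\dot v|^2+\beta(v)^2|v|^2\big)dt-\beta(v_T)|v_T|^2,\\
T^*(B,C)=\sup\{T>0:\ Q_T\ge0\text{ on }\mathcal V_T\}.
\end{gather*}

\begin{theorem}\label{main2}
Consider weakly monotone costs $f$ and $g$.
\begin{itemize}
\item[(i)] If $f=0$, the MFG has exactly one solution, for all $B,C,T,\sigma,\tsg,\xi_0$.
\item[(ii)] If $T<T^*(B,C)$, the MFG has exactly one solution, for all $\sigma,\tsg,\xi_0$.
\item[(iii)] Let $T>T^*(B,C)$, $\sigma\ge0$ and $\tsg=0$. There are $\xi_0$ and weakly monotone costs, convex in $x$ and satisfying (L), for which the MFG has at least two solutions.
\item[(iv)] We have $T^*>0$. Moreover, $T^*=\infty$ if and only if $C=0$ or $\max(B,B+C/2)\le0$.
\end{itemize}
\end{theorem}

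For the drift $\alpha+C\bar m$, the extension expected in \cite{Ahuja} therefore holds for all horizons and noise intensities exactly when $C\le0$.

The positive statements of both theorems follow from the same two estimates. They involve an equivalent norm on $\HH$, a bounded linear operator $D$, the map $P=\Phi+D$, and a number $\delta>0$.
\begin{itemize}
\item[(E1)] $[U-U',P(U)-P(U')]\ge0$ for all $U,U'\in\HH$.
\item[(E2)] For all small $h>0$ and all $V\in\HH$, the equation
\begin{equation}\label{res}
U=K\big(h^{-1}(V-U)+DU\big)
\end{equation}
has a solution, and every solution satisfies $(1+h\delta)\|U\|\le\|V\|$.
\end{itemize}

\begin{lemma}\label{norms}
Conditional expectations on $\Omega'$ do not increase admissible norms. If $g$ is $(\N,b)$-accretive or $(L^p,b)$-accretive, then $g+\frac b2x^2$ is convex in $x$.
\end{lemma}

\begin{lemma}\label{est1}
Under the hypotheses of Theorem \ref{main1}(i), (E1) and (E2) hold.
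\end{lemma}

\begin{lemma}\label{est2}
Under the hypotheses of Theorem \ref{main2}(ii), (E1) and (E2) hold. Under those of Theorem \ref{main2}(i), they hold for the second component of \eqref{eq}, regarded as an equation in $L^2(\Omega)$.
\end{lemma}

By Lemma \ref{norms}, Lemma \ref{SMP} applies in all these cases. When $f=0$, the second component of $U$ determines the first. It therefore remains to show that (E1) and (E2) give a unique solution of \eqref{eq}.

\subsection{Uniqueness}
Let $U$ and $U'$ solve \eqref{eq}, and put $x=U-U'$ and $y=P(U)-P(U')$. Then $x=K(Dx-y)$, so $x$ solves \eqref{res} with $V=x-hy$. By (E2) and (E1),
\[
(1+h\delta)\|x\|\le\|x-hy\|\le\|x\|+o(h)\qquad(h\downarrow0).
\]
Hence $x=0$.

\subsection{Existence}
Recall that a set $\mathcal A\subset\HH\times\HH$ is \emph{accretive} if $\|U-U'\|\le\|U-U'+h(Z-Z')\|$ for all $(U,Z),(U',Z')\in\mathcal A$ and $h>0$. It is \emph{$m$-accretive} if, in addition, $I+h\mathcal A$ is onto for one, and then for every, $h>0$. We use the following result.

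\begin{theorem}[Martin \cite{Martin}, Barbu \cite{Barbu}]\label{MB}
In a real Banach space, the sum of an $m$-accretive set and a continuous, everywhere defined accretive map is $m$-accretive.
\end{theorem}

Consider the linear subspace
\[
\mathcal A=\{(U,Z):\ U=K(Z+DU+\delta U)\}.
\]
Put $h'=h/(1+h\delta)$. A pair $(U,Z)$ lies in $\mathcal A$ exactly when $U$ solves \eqref{res} with $V=(1+h\delta)(U+h'Z)$. So (E2) says that, for small $h'$, the operator $I+h'\mathcal A$ is onto and $\|U\|\le\|U+h'Z\|$ on $\mathcal A$. By convexity this inequality extends to all $h'>0$. Hence $\mathcal A$ is $m$-accretive.

The map $P$ is continuous, and it is accretive by (E1) and \eqref{bracket}. Theorem \ref{MB} gives $(U,Z)\in\mathcal A$ with $\delta U+Z+P(U)=0$. This is \eqref{eq}. We have proved Theorem \ref{main1}(i) and Theorem \ref{main2}(i) and (ii).

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
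For $s\in[0,1]$ let $a_s=sa^+-a^-$ and $b_s=sb^+-b^-$. The minimum of $\Q_{a_s,b_s}$ on $\{|\varphi|_*=1\}$ is continuous in $s$, positive at $s=0$, and nonpositive at $s=1$. Choose $s$ where it vanishes, and let $\varphi$ be a minimizer. Its Euler--Lagrange equation is $(\varphi,\varphi_T)=K(a_s\varphi,b_s\varphi_T)$. Take
\[
f=\tfrac12a^-x^2-sa^+x\bar m,\qquad g=\tfrac12b^-x^2-sb^+x\bar m .
\]
These costs are convex in $x$. They are $(\N,a)$- and $(\N,b)$-accretive, by \eqref{bracket} and the inequality $\N(\E v)\le\N(v)$. Adding $(\varphi,\varphi_T)$ to $U$ subtracts $(a_s\varphi,b_s\varphi_T)$ from $\Phi(U)$. So adding any multiple of $(\varphi,\varphi_T)$ to a solution of \eqref{eq} gives another solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(iv)]
Let $\beta_{\max}=\max(B,B+C/2)$. Since $|v_T|^2\le T\int|\dot v|^2$, we have $Q_T\ge0$ whenever $T\beta_{\max}\le1$. If $C=0$, then $Q_T(v)=\int|\dot v-Bv|^2\ge0$.

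Now let $C\ne0$ and $\beta_{\max}>0$. For $v=r(\cos\theta,\sin\theta)$ with $r_0=0$, write $\beta=B+\frac C2\cos^2\theta$. Then
\begin{equation}\label{polar}
Q_T(v)=\int_0^T\big(\dot r^2+(\dot\theta^2+\beta^2)r^2\big)dt-\beta_Tr_T^2
=\int_0^T\big((\dot r-\beta r)^2+(\dot\theta^2-\dot\beta)r^2\big)dt .
\end{equation}
Choose $\theta_0\in(0,\pi/2)$ with $\beta(\theta_0)>0$, and note that $\beta'(\theta_0)\ne0$. For $T>2$, let $\theta=\theta_0$ on $[0,T-1]$, and let $\dot\theta=\beta'(\theta)/2$ on $[T-1,T]$. Let $r_t=\exp\int_{T-1}^t\beta$ on $[1,T]$, and let $r$ be linear on $[0,1]$.

In the last integral of \eqref{polar}, the interval $[T-1,T]$ contributes $-\frac14\int\beta'(\theta)^2r^2$, a negative number independent of $T$. The interval $[1,T-1]$ contributes $0$, and $[0,1]$ contributes $O(e^{-2\beta(\theta_0)T})$. So $Q_T(v)<0$ for all large $T$.
\end{proof}

For part (iii) we first need a path in the plane. Its coordinates will be the differences between two solutions in their mean and in their spread. Let $\varpi(v_1,v_2)=(v_1,0)$.

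\begin{lemma}\label{path}
If $T>T^*$, there are smooth $\bx,\by,\ell:[0,T]\to\R^2$ and $c>0$ such that
\begin{gather*}
\dot\bx=(B+C\varpi)\bx-\by,\qquad \dot\by=-B\by-\ell,\qquad \bx(0)=0,\\
|\bx(t)|\ge ct,\qquad c|\ell|\le|\bx|,\qquad \ell\cdot\bx\ge c|\bx|^2,\qquad \by(T)\cdot\bx(T)>0 .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main2}(iii)]
Put $\ell_*=\by(T)$, and fix $k\ge\max(\sup|\ell|,|\ell_*|)$. Let $\psi$ be smooth and convex, with $\psi(0)=0$ and $\psi'(x)=\operatorname{sign}x$ for $|x|\ge1$. Put $\Psi(x)=(x,\psi(x))$ and $z(m)=\int\Psi\,dm$. Let $\xi_0=R\eta$, where $\eta$ is a random sign and $R$ is large.

\emph{Step 1: two auxiliary games.} Consider the running and terminal costs $\phi^\pm(t)\cdot\Psi(x)$ and $\phi_*^\pm\cdot\Psi(x)$, where
\[
\phi^-=\phi^-_*=(0,k),\qquad \phi^+=(0,k)+\ell,\qquad \phi_*^+=(0,k)+\ell_* .
\]
They are convex and do not depend on $m$. Fix a continuous deterministic path $\bar m$. The player's cost is strongly convex in $\alpha$, so there is a unique optimal control. It does not depend on $\tilde\omega$, and it depends continuously on $\bar m$. It equals $-Y$, so it is bounded by a constant independent of $\bar m$ and $R$.

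Schauder's theorem, applied to $\bar m\mapsto\int_0^\cdot e^{(B+C)(\cdot-s)}\E\alpha_s\,ds$, gives a solution of each auxiliary game. Denote the states by $X^\pm$ and the adjoint processes by $Y^\pm$, and let $z^\pm(t)=z(\Law(X_t^\pm))$.

\emph{Step 2: their difference.} We have
\[
X_t^\pm=Re^{Bt}\eta+\sigma\int_0^te^{B(t-s)}dW_s+O(t),
\]
where the last term has a deterministic bound independent of $R$. Hence, with probability tending to $1$ as $R\to\infty$, both $\eta X_t^\pm\ge1$ for all $t$. On this event $\psi'(X_t^\pm)=\eta$.

Since $\eta$ is $\F_0$-measurable, \eqref{K} gives $Y_t^+-Y_t^-=\by_1(t)+\by_2(t)\eta+o(1)$ in $L^2$, uniformly in $t$. As $\Pi\eta=0$, it follows that
\[
X_t^+-X_t^-=\bx_1(t)+\bx_2(t)\eta+t\,o(1)\quad\text{in }L^2 .
\]
Also $X_t^+-X_t^-=O(t)$ and $\psi$ is Lipschitz. Therefore $z^+(t)-z^-(t)=\bx(t)+t\,o(1)$. By Lemma \ref{path}, we can fix $R$ so large that
\begin{equation}\label{sep}
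\ell\cdot(z^+-z^-)\ge\tfrac12\,\ell\cdot\bx\ \text{ on }[0,T],\qquad
\ell_*\cdot(z^+-z^-)(T)\ge\tfrac12\,\ell_*\cdot\bx(T).
\end{equation}

\emph{Step 3: one game with both solutions.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. Set $\phi(0,z)=(0,k)$ and, for $t>0$,
\[
\phi(t,z)=(0,k)+\ell(t)\,\chi\Big(\frac{\ell(t)\cdot(z-z^-(t))}{\ell(t)\cdot\bx(t)}\Big).
\]
Define $\phi_*(z)$ in the same way from $\ell_*$, $z^-(T)$ and $\bx(T)$. These maps are bounded and continuous, because $\ell(0)=0$. They are monotone in $z$, and their second components are nonnegative. They are uniformly Lipschitz in $z$, because $|\ell|^2/(\ell\cdot\bx)\le c^{-3}$. Take
\[
f(t,x,m)=\phi(t,z(m))\cdot\Psi(x),\qquad g(x,m)=\phi_*(z(m))\cdot\Psi(x).
\]
These costs are convex in $x$ and satisfy (H) and (L). Let $z=\E\Psi(\xi)$ and $z'=\E\Psi(\xi')$. Convexity of $\psi$ gives
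\[
\E[\psi'(\xi)(\xi-\xi')]\ge z_2-z_2'\ge\E[\psi'(\xi')(\xi-\xi')].
\]
Hence
\[
\E[(G(\xi)-G(\xi'))(\xi-\xi')]\ge(\phi_*(z)-\phi_*(z'))\cdot(z-z')\ge0,
\]
and likewise for $f$. So both costs are weakly monotone.

By \eqref{sep}, $\phi(t,z^\pm(t))=\phi^\pm(t)$ and $\phi_*(z^\pm(T))=\phi_*^\pm$. Both auxiliary solutions therefore solve the game with costs $f$ and $g$. They are distinct, since $z^+(T)\ne z^-(T)$.
\end{proof}

\section{Main Lemmas}\label{lemmas}

\subsection{Proof of Lemma \ref{norms}}
Suppose first that $\mathcal G$ is generated by a finite partition. Identify each cell with a circle, and let $\tau_s$ rotate all the circles by the angle $s$. Then $\E[v\mid\mathcal G]$ is the average of the variables $v\circ\tau_s$, which have the law of $v$. So $\N(\E[v\mid\mathcal G])\le\N(v)$. The general case follows by martingale convergence in $L^2$.

For the second claim, let $x\ne x'$, and suppose that $m$ has atoms at both points. Take $\xi$ with law $m$. Obtain $\xi'$ by exchanging the values $x$ and $x'$ on two events of equal positive probability. Then $\xi'$ also has law $m$, and
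\[
G(\xi)-G(\xi')=c\,(\xi-\xi'),\qquad c=\frac{g_x(x,m)-g_x(x',m)}{x-x'} .
\]
Accretivity and \eqref{bracket} give $c\ge-b$. Such measures $m$ are dense, and $g_x$ is continuous, so $c\ge-b$ for every $m$. \qed

\subsection{Proof of Lemma \ref{est1}}
For $v\in L^2(\Omega)$ let $\|v\|_\N^2=\int_{\tilde\Omega}\N(v(\tilde\omega,\cdot))^2$. By Lemma \ref{norms}, Jensen's inequality and the product form of $\E_t$,
\begin{equation}\label{contr}
\|\E_tv\|_\N\le\|v\|_\N .
\end{equation}
Equip $\HH$ with the norm $\|(v,v_*)\|^2=\int_0^T\|v_t\|_\N^2dt+\|v_*\|_\N^2$, and let $D(u,u_*)=(au,bu_*)$.

Put $x=U-U'$ and $y=P(U)-P(U')$. By \eqref{bracket}, $[x,y]_\N\ge0$ for almost every $(t,\tilde\omega)$, and likewise for the terminal components. Thus
\[
\N(x-hy)\le\N(x)+h\eps_h,\qquad 0\le\eps_h\le\N(y),
\]
where $\eps_h\to0$ pointwise. Minkowski's inequality and dominated convergence give (E1).

For (E2), take $h$ so small that $a_h=h^{-1}-a$ and $b_h=h^{-1}-b$ are positive. With $V=(v,v_*)$, equation \eqref{res} says that $U=(u,u_T)$ and, up to a martingale increment in $Y$,
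\begin{equation}\label{linear}
\begin{gathered}
\dot u=Bu+Y,\qquad dY=-(BY+h^{-1}\E_tv_t-a_hu)\,dt,\\
u_0=0,\qquad Y_T=h^{-1}\E_Tv_*-b_hu_T .
\end{gathered}
\end{equation}
The Riccati equation $-\dot S=a_h+2BS-S^2$, $S_T=b_h$, has a positive solution on $[0,T]$. In terms of $\zeta=Y+Su$, the system decouples:
\[
\dot u=(B-S)u+\zeta,\qquad d\zeta=-\big((B-S)\zeta+h^{-1}\E_tv_t\big)dt,\qquad \zeta_T=h^{-1}\E_Tv_* ,
\]
again up to a martingale increment. So it has exactly one solution. With $\Gamma(r,s)=\exp\int_r^s(B-S)$, this solution is
\begin{equation}\label{kernel}
u_t=\frac1h\int_0^t\Gamma(r,t)\,\E_r\Big[\Gamma(r,T)v_*+\int_r^T\Gamma(r,s)v_s\,ds\Big]dr .
\end{equation}

Let $\varphi$ be given by \eqref{kernel} with the deterministic data $\|v_s\|_\N$ and $\|v_*\|_\N$. Since $\Gamma>0$, inequality \eqref{contr} gives $\|u_t\|_\N\le\varphi_t$ for every $t$. Hence $\|U\|\le|\varphi|_*$.

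The function $\varphi$ solves the deterministic version of \eqref{linear}, with $Y=\dot\varphi-B\varphi$. Integrating the derivative of $\varphi Y$ gives
\[
\Q_{a,b}(\varphi)+\frac1h|\varphi|_*^2=\frac1h\Big(\int_0^T\varphi_t\|v_t\|_\N\,dt+\varphi_T\|v_*\|_\N\Big)\le\frac1h|\varphi|_*\|V\| .
\]
Since $\Q_{a,b}\ge\delta|\cdot|_*^2$, we obtain $(1+h\delta)|\varphi|_*\le\|V\|$. This is (E2). \qed

\subsection{Proof of Lemma \ref{est2}}
We take $D=0$ and use a Hilbert norm in which $\Phi$ is monotone, so that (E1) holds. For (E2), it is enough to prove
\begin{equation}\label{coco}
\langle KV,V\rangle\ge\delta\|KV\|^2\qquad\text{for all }V .
\end{equation}
Indeed, $h+K$ is then invertible by the Lax--Milgram theorem, and $K(h+K)^{-1}V$ solves \eqref{res}. Applying \eqref{coco} to $(V-U)/h$ gives $\langle U,V\rangle\ge(1+h\delta)\|U\|^2$ for any solution $U$.

If $f=0$, the relevant operator on $L^2(\Omega)$ is
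\[
\int_0^T\Big(e^{(2B+C)(T-t)}\,\Pi\,\E_t+e^{2B(T-t)}(I-\Pi)\,\E_t\Big)dt .
\]
It is a positive combination of orthogonal projections. So it is bounded, self-adjoint and nonnegative, and \eqref{coco} follows.

Now let $T<T^*$. For measurable $\gamma:[0,T]\to[0,1]$ and $\R^2$-valued $v\in\mathcal V_T$, put
\[
q_\gamma(v)=\int_0^T\Big(\big(\dot v_1-(B+\tfrac C2)v_1\big)^2+(\dot v_2-Bv_2)^2-\tfrac{C^2}4\big((1-\gamma)^2v_1^2+\gamma^2v_2^2\big)\Big)dt .
\]
The maximum over $\gamma$ is attained at $\gamma=v_1^2/|v|^2$. Expanding the squares shows that $\max_\gamma q_\gamma(v)=Q_T(v)$.

\emph{Step 1: choice of $\gamma$.} Choose $T'>T$ with $Q_{T'}\ge0$, and work on $[0,T']$. The set of $\gamma$ is convex and weakly compact in $L^2$. The map $\gamma\mapsto q_\gamma(v)$ is concave and weakly upper semicontinuous.

Given $v,v'$ with $|v|_*=|v'|_*=1$ and $s\in[0,1]$, define $v''$ by $v_i''=(sv_i^2+(1-s)v_i'^2)^{1/2}$. Then $|v''|_*=1$ and $|\dot v''|^2\le s|\dot v|^2+(1-s)|\dot v'|^2$. After integration of the cross terms, $q_\gamma(v)-\int|\dot v|^2$ is linear in $(v_1^2,v_2^2)$. Hence
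\[
q_\gamma(v'')\le s\,q_\gamma(v)+(1-s)\,q_\gamma(v')\qquad\text{for all }\gamma .
\]
These are the hypotheses of Fan's minimax theorem \cite{Fan}. It gives $\max_\gamma\inf_vq_\gamma=\inf_v\max_\gamma q_\gamma\ge0$, with $v$ ranging over $\{|v|_*=1\}$.

So $q_\gamma\ge0$ for some $\gamma$. If $q_\gamma(v)=0$, then $v$ is a minimizer, and it solves a linear second order equation with bounded coefficients. If $v$ also vanishes on $[0,T'-T]$, it vanishes identically. Restrict $\gamma$ to $[T'-T,T']$ and shift this interval to $[0,T]$. The resulting form is positive definite, so by compactness $q_\gamma\ge\delta|\cdot|_*^2$ on $\mathcal V_T$ for some $\delta>0$.

\emph{Step 2: the weighted estimate.} Let $w_t=\exp(-C\int_0^t\gamma)$, and equip $\HH$ with the norm
\[
\|(v,v_*)\|^2=\int_0^Tw_t\,\E v_t^2\,dt+w_T\,\E v_*^2 .
\]
The weight is deterministic, so $\Phi$ is monotone. Let $KV=(u,u_T)$, with $Y$ as in \eqref{K}. Differentiating $w_t\E[u_tY_t]$ gives
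\begin{align*}
\langle KV,V\rangle&=\int_0^Tw\,\E\big[Y^2+CY(\Pi-\gamma)u\big]dt\\
&=\int_0^Tw\,\E\Big[\big(Y+\tfrac C2(\Pi-\gamma)u\big)^2-\tfrac{C^2}4\big((\Pi-\gamma)u\big)^2\Big]dt .
\end{align*}
Put $\hat u=\sqrt w\,u$. Then $\sqrt w\,(Y+\frac C2(\Pi-\gamma)u)=\frac{d}{dt}\hat u-(B+\frac C2\Pi)\hat u$. Since $\Pi$ is an orthogonal projection,
\[
\langle KV,V\rangle=\E\,q_\gamma\big(\Pi\hat u,\ \hat u-\Pi\hat u\big)\ge\delta\,\E|\hat u|_*^2=\delta\|KV\|^2 .
\]
This is \eqref{coco}. \qed

\subsection{Proof of Lemma \ref{path}}
Choose $v$ with $Q_T(v)<0$. Since $Q_T$ is continuous on $H^1$, we may assume that $v(t)=t\zeta(t)$ with $\zeta$ smooth. A smooth planar curve has measure zero, so after adding a small constant we may assume that $\zeta$ never vanishes. Thus $v=r^0e$, where $e=(\cos\theta,\sin\theta)$ and $r^0,\theta$ are smooth. After a further change of $\theta$ that is small in $H^1$, we may assume that
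\begin{equation}\label{start}
2\dot\theta(0)+C\sin\theta(0)\cos\theta(0)=0 .
\end{equation}
By \eqref{polar}, for some $\eps>0$,
\begin{equation}\label{neg}
\int_0^T\big((\dot r^0)^2+(\dot\theta^2+\beta^2+\eps)(r^0)^2\big)dt<\beta_T\,(r^0_T)^2 .
\end{equation}

Let $r$ solve $\ddot r=(\dot\theta^2+\beta^2+\eps)r$, with $r_0=0$ and $\dot r_0=1$. Then $r_t\ge t$. Among functions with the same endpoint values, $r$ minimizes the integral in \eqref{neg}, and the minimum is $r_T\dot r_T$. Comparing with a multiple of $r^0$ gives $\dot r_T<\beta_Tr_T$.

Let $\rho_t=\exp(\frac C2\int_0^t\cos^2\theta)$ and $\bx=\rho re$. Define $\by$ and $\ell$ by the two differential equations of the lemma, so that
\[
\ell=\ddot\bx-C\varpi\dot\bx-B(B+C\varpi)\bx .
\]
Direct differentiation gives
\[
\by\cdot e=\rho\,(\beta r-\dot r),\qquad \ell\cdot e=\rho\,\big(\ddot r-(\dot\theta^2+\beta^2)r\big)=\eps\rho r .
\]
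Hence $\by(T)\cdot\bx(T)>0$ and $\ell\cdot\bx=\eps|\bx|^2$.

At $t=0$ we have $\ell\cdot e=0$. The component of $\ell(0)$ along $(-\sin\theta,\cos\theta)$ is the left side of \eqref{start}. So $\ell(0)=0$, and $|\ell(t)|=O(t)$. Since $|\bx(t)|\ge t\min\rho$, the lemma follows for small $c$. \qed

\subsection{Proof of Proposition \ref{Lp}}
Let $\kappa=\max(1,L/\eps)$, $x=\xi-\xi'$ and $y=G(\xi)-G(\xi')$. By changing first the state and then the law, and using Lemma \ref{norms} and (L), we can write
\begin{equation}\label{split}
y=y'+y'',\qquad xy'\ge-bx^2,\qquad |y''|\le L\|x\|_2 .
\end{equation}

If $p\le2$, take $\N=\kappa\|\cdot\|_p+\|\cdot\|_2$. By \eqref{split}, $[x,y]_2\ge-b\|x\|_2-L\|x\|_1$. Therefore
\[
[x,y]_\N=\kappa[x,y]_p+[x,y]_2\ge-b\,\N(x)-L\|x\|_p\ge-(b+\eps)\N(x).
\]

If $p>2$, take
\[
\N(x)=\min\{\|x_1\|_p+\kappa\|x_2\|_2:\ x=x_1+x_2\}.
\]
The minimum is attained by weak$^*$ compactness, and $\|x\|_2\le\N(x)\le\kappa\|x\|_2$. Conditioning on $x$ shows that $x_1$ and $x_2$ may be taken to be functions of $x$. So $\N$ is admissible.

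Fix an optimal decomposition, and let $y_1=G(\xi)-G(\xi'+x_2)$. Apply \eqref{split} to write $G(\xi'+x_2)-G(\xi')=y_2'+y_2''$. Then
\[
\N(x-hy)\le\|x_1-hy_1\|_p+hL\|x_2\|_2+\kappa\|x_2-hy_2'\|_2 ,
\]
with equality at $h=0$. Hence
\[
[x,y]_\N\ge-b\|x_1\|_p-(\kappa b+L)\|x_2\|_2\ge-(b+\eps)\N(x).
\]

The last assertion follows because $\Q_{a+\eps,b+\eps}=\Q_{a,b}-\eps|\cdot|_*^2$ remains positive definite for small $\eps$. \qed

\subsection{Proof of Proposition \ref{flow}}
Suppose that $g$ is $(\N,b)$-accretive, and let $A=DG(\xi)$. Passing to the limit in the last inequality of \eqref{bracket} gives $\N(v+hAv)\ge(1-hb)\N(v)$. Hence $\N(e^{-tA}v)\le e^{bt}\N(v)$, and \eqref{growth} holds with $\lambda=b$.

Conversely, assume \eqref{growth}. Following Rota and Strang \cite{RS}, define
\[
\N(v)=\sup\ e^{-\lambda(t_1+\dots+t_k)}\big\|e^{-t_kDG(\xi_k)}\cdots e^{-t_1DG(\xi_1)}v\big\|_2 .
\]
This is an equivalent norm. It is invariant under measure-preserving automorphisms of $\Omega'$, because $G$ commutes with them. Two variables with the same law are related by such an automorphism, up to an arbitrarily small error in $L^2$. So $\N$ is admissible.

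By construction, $\N(e^{-hDG(\xi)}v)\le e^{\lambda h}\N(v)$. Since $\|DG\|\le2L$, it follows that
\[
\N(v-hDG(\xi)v)\le(1+h\lambda+O(h^2))\,\N(v)
\]
uniformly in $\xi$. Take $v=\xi-\xi'$ and average this inequality over base points on the segment from $\xi'$ to $\xi$. This shows that $g$ is $(\N,\lambda)$-accretive. \qed

\section{Summary and Conclusions}\label{summary}

The wellposedness theorem of \cite{Ahuja} does not depend on the Hilbert structure of $L^2$ or on Lipschitz continuity. Accretivity in any admissible norm is enough, and the permitted loss of accretivity is described exactly by the scalar form $\Q_{a,b}$. Under weak monotonicity, a mean field term in the drift never destroys wellposedness for terminal costs. With a running cost, $T^*(B,C)$ is the critical horizon for wellposedness at all noise intensities.

These results have limits. Accretivity is not necessary for an individual game, since common noise can restore uniqueness \cite{FT}. We do not treat the single value $T=T^*$, or control costs that are not quadratic. Finally, the example in Theorem \ref{main2}(iii) has $\tsg=0$. If the costs may depend on the common noise, translating that example by $\tsg\int_0^te^{(B+C)(t-s)}d\tilde W_s$ gives two solutions for every $\tsg$. For deterministic costs and a fixed $\tsg>0$, we do not know whether uniqueness can fail beyond $T^*$.

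\end{document}
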